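# Short proofs of the MCP and CD theorems for sub-Finsler Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borza, Magnabosco, Rossi and Tashiro proved that a sub-Finsler Heisenberg group can satisfy the measure contraction property only if its norm is $C^1$ and strongly convex, and that it never satisfies the curvature-dimension condition. We give short, self-contained proofs of both theorems for arbitrary norms. The first follows from one inequality along half-turn geodesics, and the second from a bisection argument. The same method shows that the measure contraction property holds exactly when the curvature of the dual unit circle satisfies a reverse Hölder inequality.

## 1. Introduction

Write $x\times y=x_1y_2-x_2y_1$. The Heisenberg group is $\mathbb H=\mathbb R^2\times\mathbb R$, with identity $e=(0,0)$ and product
$$(x,z)(x',z')=(x+x',\,z+z'+\tfrac12x\times x').$$
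Fix any norm $\|\cdot\|$ on $\mathbb R^2$. A Lipschitz curve $(\gamma,z)$ is horizontal if $z'=\frac12\gamma\times\gamma'$, and its length is $\int\|\gamma'\|$. Minimizing length gives a proper, geodesic, left-invariant distance $d$.

We write $|\cdot|$ for Lebesgue measure, which is preserved by translations and by inversion. The dilation $\delta_\rho(x,z)=(\rho x,\rho^2z)$ multiplies distances by $\rho$ and volumes by $\rho^4$. Throughout, $\mathfrak m$ is a measure with continuous positive density. The norm is called $C^1$, $C^{1,1}$ or strongly convex if $\frac12\|\cdot\|^2$ is.

### Known results

For the Euclidean norm, Juillet [8] proved that $\mathsf{MCP}(0,5)$ holds and that every $\mathsf{CD}(K,N)$ fails. After work on special classes of norms [4, 10], Borza, Magnabosco, Rossi and Tashiro [2] treated all norms. Their main result is the following.

**Theorem A** ([2, Theorem 1.1]). *If $(\mathbb H,d,\mathfrak m)$ satisfies $\mathsf{MCP}(K,N)$ for some $K\in\mathbb R$ and $N\in(1,\infty)$, then the norm is $C^1$ and strongly convex.*

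They also proved that $\mathsf{CD}(K,N)$ fails for every norm and every finite $N$ [2, Theorem 1.6]. We prove this in the following form.

**Theorem B.** *For every norm there are compact sets $A,B\subset\mathbb H$ with $|A|=|B|$ whose set of midpoints has volume less than $|A|$. Hence $(\mathbb H,d,\mathfrak m)$ fails $\mathsf{CD}(K,N)$ for all $K\in\mathbb R$ and $N\in(1,\infty]$.*

Sufficient conditions for $\mathsf{MCP}$ are given in [2, Theorems 1.2–1.4], and a necessary and sufficient condition is left open in [2, §5.3]. The optimal $N$ is studied further in [3]. Magnabosco and Rossi [11] recently extended the failure of $\mathsf{CD}(K,N)$, $N<\infty$, to all non-abelian sub-Finsler Carnot groups, by a much longer argument.

### What is new

The main contribution is the proofs.

- The proof of Theorem A in [2] uses Berestovskii's and Noskov's descriptions of geodesics and the Gromov–Hausdorff stability of $\mathsf{MCP}$. It then treats three classes of norms by three separate arguments. Here both conclusions are read off from the two ends of a single inequality, (9).
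- The proof in [2] that $\mathsf{CD}$ fails uses Theorem A, Jacobian estimates adapted from [10], and a density-point argument. Our proof needs none of these, and it includes $N=\infty$.

No result of [2] is assumed. Beyond the basic facts above, we use only textbook analysis and convexity, and invariance of domain. Sections 2 and 3 contain the entire proof of Theorem A, and Section 4 proves Theorem B.

Section 5 is not needed for those proofs. It answers the question of [2, §5.3] in terms of the curvature measure $\kappa$ of the dual unit circle, defined in (2) below. In the notation of [2], $\kappa=dC_\circ$. To our knowledge this characterization is new.

**Theorem C.** *With Lebesgue measure, $(\mathbb H,d)$ satisfies $\mathsf{MCP}(0,N)$ for some finite $N$ if and only if $\kappa=k(s)\,ds$ and there is a constant $C$ such that*
$$\operatorname*{ess\,sup}_I k\le \frac{C}{|I|}\int_I k\quad\text{for all sufficiently short intervals } I.\tag{RH}$$

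This is the reverse Hölder class $RH_\infty$ of [6]. Theorems 1.2–1.4 of [2] follow in a few lines (Corollary 5).

## 2. Geodesics and their Jacobian

### The isoperimetrix

Let $\|x\|_D=\max_{\|u\|\le1}x\times u$, and let $D$ be its unit ball. This is the dual norm rotated by a right angle, so $\|u\|=\max_{x\in D}x\times u$.

Parametrize $\partial D$ counterclockwise by $\|\cdot\|$-arclength, as $p:\mathbb R\to\partial D$, and let $2T$ be its length. Up to rotation, this is the parametrization used in convex trigonometry [9]. By symmetry, $p(s+T)=-p(s)$.

Let $p'$ denote the right derivative. In each period it goes monotonically once around the unit circle of $\|\cdot\|$, possibly with jumps. Call $s$ *regular* if $p'$ is continuous at $s$. All but countably many $s$ are regular.

Since tangent lines support $D$,
$$p(s)\times p'(s)=\|p'(s)\|=1,\qquad |p(r)\times p'(s)|\le 1\quad\text{for all }r,s.\tag{1}$$
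As $p$ is Lipschitz, we can fix $\varepsilon\in(0,T/2)$ such that $p(r)\times p'(s)\ge\frac12$ whenever $|r-s|\le\varepsilon$.

The distribution $p''$ is a measure, and differentiating (1) gives $p\times p''=0$. Hence
$$p''=-p\,\kappa\tag{2}$$
for a nonzero $T$-periodic measure $\kappa$, which is nonnegative by convexity.

We need two standard facts of convex duality.

- **(D1)** The norm is $C^1$ if and only if $\partial D$ contains no segment, that is, if and only if $\kappa$ charges every open interval.
- **(D2)** If $\kappa$ has a bounded density, then the norm is strongly convex.

To see (D2), note that $p'$ is then Lipschitz. Hence so is the differential of $\frac12\|\cdot\|_D^2$, which at $\rho p(s)$ is $x\mapsto\rho\,x\times p'(s)$. The Legendre transform of a convex function with Lipschitz differential is strongly convex [13, Proposition 12.60].

### Geodesics

A *circle* with centre $q$ and radius $\lambda>0$ is a unit-speed curve $\gamma(s)=q+\lambda p(a+s/\lambda)$. By (1), it satisfies
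$$(\gamma-q)\times\gamma'=\lambda.\tag{3}$$
The next lemma is Busemann's isoperimetric inequality [5]; see also [1]. We include the usual variational proof.

**Lemma 1.** *A closed unit-speed curve of length $\ell>0$ has signed area $\frac12\int\gamma\times\gamma'\le\ell^2/(4T)$. Equality holds exactly for circles traversed once.*

*Proof.* By (3), a circle of total length $\ell$ traversed $n$ times has area $\ell^2/(4Tn)$. By Arzelà–Ascoli, the area has a maximizer among closed curves $\gamma:[0,\ell]\to\mathbb R^2$ with $\|\gamma'\|\le1$. It suffices to show that every maximizer $\gamma$ is a circle.

The class of competitors is convex. Taking the first variation, we find that $u=\gamma'$ attains $\phi(0)$, where
$$\phi(v)=\sup\Big\{\int\gamma\times u:\ \|u\|\le1,\ \int u=v\Big\}.$$
The function $\phi$ is concave and finite near $0$, so $\phi(v)\le\phi(0)+q\times v$ for some $q$ and all $v$. Thus $\gamma'$ maximizes $\int(\gamma-q)\times u$ subject only to $\|u\|\le1$. This means that
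$$(\gamma-q)\times\gamma'=\|\gamma-q\|_D\quad\text{a.e.}$$

For a.e. $s_0$, the nonnegative function $s\mapsto\|\gamma(s)-q\|_D-(\gamma(s)-q)\times\gamma'(s_0)$ therefore vanishes at $s_0$. Differentiating there shows that $\|\gamma-q\|_D$ has derivative zero a.e. So it is a constant $\lambda$, and $\lambda>0$ because the area is $\lambda\ell/2$. Hence $\gamma=q+\lambda p(\sigma)$ for a Lipschitz function $\sigma$ with $\lambda^2\sigma'=\lambda$, and $\gamma$ is a circle. ∎

By (1), the curve $P(s)=(p(s),s/2)$ is horizontal. For $\lambda>0$ put
$$E(\lambda,a,b)=\delta_\lambda\big(P(a)^{-1}P(b)\big)=\Big(\lambda\big(p(b)-p(a)\big),\ \tfrac{\lambda^2}2\big(b-a-p(a)\times p(b)\big)\Big).$$
This map is locally Lipschitz. Let $W$ be the set of pairs $(a,b)$ with $a<b<a+2T$ such that

1. the complementary arc $\{p(s):b<s<a+2T\}$ does not lie in a line, and
2. the velocities $\{p'(s):a<s<b\}$ do not lie in an affine line.

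Each condition is witnessed by three values of $s$, so $W$ is open. The next proof completes an arc to a loop, a device also used by Duchin and Mooney [7].

**Lemma 2.** *For $(a,b)\in W$ and $\lambda>0$, the only geodesic from $e$ to $E(\lambda,a,b)$ is $t\mapsto E(\lambda,a,a+t(b-a))$, $t\in[0,1]$. Moreover, $E$ is injective on $(0,\infty)\times W$, up to shifting $a$ and $b$ by a common multiple of $2T$.*

*Proof.* The stated curve has length $\lambda(b-a)$. Take any geodesic with the same endpoints, and continue it by $E(\lambda,a,s)$ for $b\le s\le a+2T$. The resulting curve ends at $(0,\lambda^2T)$. Its planar projection $\gamma$ is therefore a loop of area $\lambda^2T$ and length at most $2T\lambda$. By Lemma 1, $\gamma$ is a circle of radius $\lambda$, with some centre $q$.

The added arc also belongs to the circle of radius $\lambda$ with centre $q_0=-\lambda p(a)$. By (3), $(q-q_0)\times\gamma'=0$ along that arc. Condition 1 forces $q=q_0$, which proves uniqueness.

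If two triples have the same image under $E$, they thus describe the same geodesic. Its projection $\gamma$ is an arc of two circles, with data $(q_1,\lambda_1)$ and $(q_2,\lambda_2)$. By (3), $(q_2-q_1)\times\gamma'=\lambda_1-\lambda_2$. Condition 2 forces $q_1=q_2$ and $\lambda_1=\lambda_2$. The centre then determines $p(a)$, and the length determines $b-a$. ∎

### The Jacobian

Define
$$J(a,b)=2-p(b)\times p'(a)-p(a)\times p'(b)-(b-a)\,p'(a)\times p'(b).\tag{4}$$
This is the reduced Jacobian of [2] in vector notation. It is continuous at every pair of regular points, and
$$J(a,a+T)=4.$$

**Lemma 3.** *If $a$ and $b$ are regular, then $E$ is differentiable at $(\lambda,a,b)$ with determinant $\lambda^3J(a,b)$. Moreover,*
$$J(a,b)=\int_a^b\big(p'(s)-p'(a)\big)\times\big(p'(b)-p'(s)\big)\,ds.\tag{5}$$

*Proof.* By scaling, take $\lambda=1$. Put $u=p'(a)$, $v=p'(b)$, $\Delta=p(b)-p(a)$, $\xi=p(b)\times u$ and $\eta=p(a)\times v$. By (1),
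$$\Delta\times u=\xi-1,\qquad \Delta\times v=1-\eta,\qquad (p(a)\times p(b))(u\times v)=1-\xi\eta.$$
The last equality is an instance of $(x\times y)(u\times v)=(x\times u)(y\times v)-(x\times v)(y\times u)$.

The partial derivatives of $E$ are
$$\big(\Delta,\ b-a-p(a)\times p(b)\big),\qquad\big(-u,\ \tfrac12\Delta\times u\big),\qquad\big(v,\ \tfrac12\Delta\times v\big).$$
Their determinant is
$$-\big(b-a-p(a)\times p(b)\big)\,u\times v-(\Delta\times u)(\Delta\times v)=2-\xi-\eta-(b-a)\,u\times v.$$
The integral in (5) equals $\Delta\times v-\Delta\times u-(b-a)\,u\times v$, which is the same number. ∎

The integrand in (5) is twice the signed area of the triangle with vertices $p'(a),p'(s),p'(b)$. For $a<b<a+2T$, these points lie in counterclockwise order on a convex curve. Hence $J(a,b)\ge0$. Furthermore,
$$a,b\text{ regular},\quad 0<b-a\le T,\quad J(a,b)>0\quad\Longrightarrow\quad(a,b)\in W.\tag{6}$$
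Indeed, the closed complementary arc contains two antipodal points and avoids $0$, which gives condition 1. Condition 2 follows from (5).

## 3. Proof of Theorem A

Let $M_t(A,B)$ be the set of time-$t$ points of geodesics $[0,1]\to\mathbb H$ from $A$ to $B$. It is compact when $A$ and $B$ are.

The condition $\mathsf{MCP}(K,N)$ [12] asks the following. For every point $x$ and every Borel set $A$ with $0<\mathfrak m(A)<\infty$, there is a probability measure $\Pi$ on geodesics issuing from $x$, with endpoint distribution $\mathfrak m|_A/\mathfrak m(A)$, such that
$$(\mathrm{ev}_t)_\#\big(\tau^{(t)}_{K,N}(\text{length})^N\,\Pi\big)\le\mathfrak m/\mathfrak m(A)\qquad\text{for all }t\in[0,1].$$
Here $\mathrm{ev}_t$ is evaluation at time $t$. Of the distortion coefficients we need only that $\tau^{(t)}_{0,N}=t$ and that $\tau^{(t)}_{K,N}(\theta)\to t$ as $\theta\to0$.

**Lemma 4.** *If $(\mathbb H,d,\mathfrak m)$ satisfies $\mathsf{MCP}(K,N)$, then for all regular $a<c<b\le a+T$,*
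$$J(a,c)\ge\Big(\frac{c-a}{b-a}\Big)^{N-1}J(a,b).\tag{7}$$

*Proof.* Let $t=(c-a)/(b-a)$, and let $A$ be compact with $|A|>0$. Apply the definition to $e$ and $\delta_\rho A$, and evaluate both measures on $\delta_\rho M_t(e,A)$. This gives $\mathfrak m(\delta_\rho M_t(e,A))\ge(t^N-o(1))\,\mathfrak m(\delta_\rho A)$ as $\rho\to0$. The density of $\mathfrak m$ is continuous and positive at $e$, so
$$|M_t(e,A)|\ge t^N|A|.\tag{8}$$

We may assume $J(a,b)>0$, so that $(a,b)\in W$ by (6). Take $A=E([1,2]\times U)$, where $U\subset W$ is a small closed square centred at $(a,b)$. By Lemmas 2 and 3 and the area formula, (8) yields
$$t\int_UJ\big(\alpha,\alpha+t(\beta-\alpha)\big)\,d\alpha\,d\beta\ \ge\ t^N\int_UJ(\alpha,\beta)\,d\alpha\,d\beta .$$
Divide by $|U|$ and shrink $U$ to its centre. ∎

*Proof of Theorem A.* Take $b=a+T$ in (7). For regular $a<c<a+T$ we obtain
$$J(a,c)\ge4\Big(\frac{c-a}{T}\Big)^{N-1}.\tag{9}$$

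*Take $c$ close to $a$.* If $\partial D$ contained a segment, (5) would give $J(a,c)=0$ for parameters $a<c$ interior to that segment. This contradicts (9). By (D1), the norm is $C^1$.

*Take $c$ close to $a+T$.* Let $c<b$ be regular with $b-c\le\varepsilon$, and put $a=b-T$. Since $p'(a)=-p'(b)$, equation (2) gives
$$p'(a)\times p'(c)=p'(c)\times\big(p'(b)-p'(c)\big)=\int_{(c,b]}p(s)\times p'(c)\,d\kappa(s)\ge\tfrac12\kappa((c,b]).$$
Now use (9) and Bernoulli's inequality on the left, and (4), (1) and $c-a\ge T/2$ on the right:
$$4-\frac{4N}{T}(b-c)\ \le\ J(a,c)\ \le\ 4-\frac T4\,\kappa((c,b]).$$
Regular points are dense, so $\kappa\le16NT^{-2}\,ds$. By (D2), the norm is strongly convex. ∎

The half turn is also the test point in [2, §4.3], for one of the three cases treated there.

## 4. Proof of Theorem B

Following Juillet [8], we linearize the midpoint map. The new point is that a suitable geodesic can be found by bisection, with no asymptotic expansion.

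**Step 1: choosing the geodesic.** For $I=(a,b]$ put $F(I)=(|I|\,J(a,b))^{1/3}$. By (5) and (2), $J(a,b)\le C|I|\,\kappa(I)^2$, with $C$ depending only on the norm.

Choose an interval $I_0$ of length $T$ whose endpoints and dyadic subdivision points are all regular. Split it into $n=2^j$ equal intervals $I_1,\dots,I_n$. By Hölder's inequality,
$$\sum_{i=1}^nF(I_i)\le C^{1/3}(T/n)^{2/3}\sum_{i=1}^n\kappa(I_i)^{2/3}=O(n^{-1/3}).$$
But $F(I_0)=(4T)^{1/3}>0$. So some bisection strictly decreases the sum of the values of $F$. In other words, there are regular points $a<c<b\le a+T$, with $c=(a+b)/2$ and $J(a,b)>0$, such that
$$\Big(\frac{J(c,b)}{2J(a,b)}\Big)^{1/3}+\Big(\frac{J(a,c)}{2J(a,b)}\Big)^{1/3}<1.\tag{10}$$

**Step 2: the midpoint map.** Put $g=E(1,a,b)$. By (6), Lemma 2 and invariance of domain, $E$ maps a neighbourhood of $(1,a,b)$ homeomorphically onto a neighbourhood of $g$. Its differential at $(1,a,b)$ is invertible, so the local inverse is differentiable at $g$.

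For points $x$ near $e$ and $y$ near $g$, write $x^{-1}y=E(\lambda,\alpha,\beta)$ and $\mu=(\alpha+\beta)/2$. By Lemma 2, the unique midpoint of $x$ and $y$ is
$$\Psi(x,y)=x\,E(\lambda,\alpha,\mu)=y\,E(\lambda,\mu,\beta)^{-1}.$$
Since $a$ and $c$ are regular, $\Psi$ is differentiable at $(e,g)$. Let $L_0$ and $L_1$ be its partial differentials in $x$ and $y$. Translations and inversion preserve volume, so the two expressions for $\Psi$ and Lemma 3 give
$$|\det L_1|=\frac{J(a,c)}{2J(a,b)},\qquad|\det L_0|=\frac{J(c,b)}{2J(a,b)}.$$

**Step 3: the sets.** By (10), we can choose $r_i>|\det L_i|^{1/3}$ with $r_0+r_1<1$. Let $\mathbb B$ be the closed Euclidean unit ball of $\mathbb R^3$. Increase the singular values of $L_i$ to obtain a map $\tilde L_i$ with $|\det\tilde L_i|=r_i^3$. The ellipsoid $U_i=\tilde L_i^{-1}(r_i\mathbb B)$ then satisfies $|U_i|=|\mathbb B|$ and $L_iU_i\subset r_i\mathbb B$.

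Using the vector operations of $\mathbb R^3$, set $A=hU_0$ and $B=g+hU_1$. As $h\to0$, the set $M_{1/2}(A,B)=\Psi(A\times B)$ lies in a Euclidean ball of radius $(r_0+r_1)h+o(h)$. So for small $h$,
$$|M_{1/2}(A,B)|<h^3|\mathbb B|=|A|=|B|.\tag{11}$$

Finally, $\mathsf{CD}(K,N)$ implies the Brunn–Minkowski inequality, by Jensen's inequality applied to the entropy of the midpoint measure; see [14]. For compact sets $A',B'$ of positive measure, and for finite or infinite $N$, it gives
$$\mathfrak m(M_{1/2}(A',B'))\ge(1-o(1))\sqrt{\mathfrak m(A')\,\mathfrak m(B')}\qquad\text{as }\operatorname{diam}(A'\cup B')\to0.$$
Taking $A'=\delta_\rho A$ and $B'=\delta_\rho B$ and letting $\rho\to0$ contradicts (11). ∎

## 5. Proof of Theorem C

In both directions we may assume that $\kappa=k\,ds$ with $k$ bounded. This follows from the proof of Theorem A in one direction, and from (RH) in the other. In particular, every point is regular.

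Substituting (2) into (5) and using Fubini's theorem gives
$$J(a,b)=\int_a^bG(a,s)\,k(s)\,ds,\qquad G(a,s):=\int_a^s(s-r)\,\big(p(r)\times p(s)\big)\,k(r)\,dr.\tag{12}$$
Thus $\partial_bJ(a,b)=k(b)G(a,b)$ at every Lebesgue point $b$ of $k$. By (2) and Taylor's formula,
$$G(a,s)=\big(p(a)+(s-a)p'(a)\big)\times p(s),\qquad\text{so}\qquad G(a,a+2T)=-2T.\tag{13}$$
This factorization of $\partial_bJ$, and its sign near a full turn, also appear in [2, §3].

For $0\le s-r\le\varepsilon$ we have $\frac12(s-r)\le p(r)\times p(s)\le s-r$. Hence, for $I=[a,b]$ with $|I|\le\varepsilon$,
$$\tfrac12V\le G(a,b)\le V,\qquad \tfrac14\iint_{I\times I}(s-r)^2\,d\kappa(r)\,d\kappa(s)\le J(a,b)\le\kappa(I)\,V,\tag{14}$$
where $V=\int_I(b-r)^2\,d\kappa(r)\le|I|^2\kappa(I)$.

We also use the *reflection* $(x_1,x_2,z)\mapsto(x_1,-x_2,-z)$. It is a volume-preserving isometry onto the Heisenberg group with the mirror-image norm, whose curvature density is $k(-s)$.

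### Necessity

Let $b$ be a Lebesgue point of $k$, and let $0<b-a\le\varepsilon$. Letting $c\uparrow b$ in (7) and using (14), we get
$$(b-a)\,k(b)\,G(a,b)\le(N-1)J(a,b)\le2(N-1)\,\kappa([a,b])\,G(a,b).$$
By Theorem A and (D1), $G(a,b)>0$. Hence
$$(b-a)k(b)\le2(N-1)\kappa([a,b]),$$
a uniform version of [2, Lemma 5.1]. By reflection, $(b'-b)k(b)\le2(N-1)\kappa([b,b'])$ for $0<b'-b\le\varepsilon$. Adding the two inequalities gives (RH) on $I=[a,b']$, with $C=2(N-1)$.

### Sufficiency

Decreasing $\varepsilon$, assume that (RH) holds for $|I|\le\varepsilon$.

**Step 1: positivity.** The measure $\kappa$ charges every open interval. Otherwise, let $b$ be the right endpoint of a maximal $\kappa$-null interval, and let $I=[b-h,\,b+h/(2C)]$ with $h$ small. Then (RH) gives $\kappa(I)\le\frac12\kappa(I)$, contradicting maximality.

By (D1) and (D2), both $D$ and the unit ball of $\|\cdot\|$ are strictly convex. The triangles in (5) are then nondegenerate. So $W=\{0<b-a<2T\}$, and $J>0$ on $W$.

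**Step 2: the Jacobian inequality.** We claim that $R=(b-a)\,k(b)\,G(a,b)/J(a,b)$ is bounded above, over all $(a,b)\in W$ with $b$ a Lebesgue point of $k$.

Suppose first that $I=[a,b]$ has length at most $\varepsilon$. By (RH), the points of $I$ within distance $|I|/(4C)$ of any given point carry at most half of $\kappa(I)$. So (14) gives
$$J(a,b)\ge\frac{|I|^2\kappa(I)^2}{128\,C^2}.$$
The numerator of $R$ is at most $C|I|^2\kappa(I)^2$, so $R\le128\,C^3$.

If $b-a$ is close to $2T$, then $R\le0$ by (13). The remaining pairs form a compact set modulo periodicity, on which $J$ is bounded below and the numerator is bounded. This proves the claim.

Choose $N$ with $R\le N-1$. Then $J(a,b)/(b-a)^{N-1}$ is nonincreasing in $b$, so (7) holds for all $a<c<b<a+2T$.

**Step 3: the range of $E$.** We claim that $E((0,\infty)\times W)=\{(x,z):x\ne0,\ z>0\}$. The height of $E(\lambda,a,b)$ is
$$z=\frac{\lambda^2}2\int_a^b\big(p(s)-p(a)\big)\times p'(s)\,ds>0,$$
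which gives one inclusion.

For the other, fix $x\neq0$. Each chord of $D$ parallel to $x$ determines a triple with $\lambda(p(b)-p(a))=x$. As the chord sweeps across $D$, the triple varies continuously and $b-a$ goes from $0$ to $2T$. At the first end, $\lambda(b-a)$ stays bounded and the integral is $O((b-a)^3)$, so $z\to0$. At the other end, $\lambda\to\infty$ and the integral tends to $2T$, so $z\to\infty$. The intermediate value theorem proves the claim.

**Step 4: conclusion.** Fix $t\in(0,1]$. On $\{x\neq0,\ z>0\}$, contraction towards $e$ along geodesics is the map
$$\Phi_t:E(\lambda,a,b)\mapsto E(\lambda,a,a+t(b-a)).$$
By Lemmas 2 and 3, it is an injective $C^1$ map of this set into itself. By Step 2, its Jacobian is
$$t\,\frac{J(a,a+t(b-a))}{J(a,b)}\ge t^N.$$
By reflection the same holds on $\{x\neq0,\ z<0\}$, after increasing $N$ if necessary.

These two sets cover $\mathbb H$ up to a null set. So $\Phi_t$ pushes Lebesgue measure forward to at most $t^{-N}$ times Lebesgue measure. This is $\mathsf{MCP}(0,N)$ at $e$, and left invariance gives it at every point. ∎

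### The positive results of [2]

**Corollary 5.** *Equip $\mathbb H$ with Lebesgue measure.*

*(a) If the norm is $C^{1,1}$ and strongly convex, then $\mathsf{MCP}(0,N)$ holds for some $N$.*

*(b) The same conclusion holds if $\kappa=k\,ds$ and, for each $s_0$, there is $\beta=\beta(s_0)\ge0$ such that $k(s)$ lies between two positive multiples of $|s-s_0|^\beta$ for a.e. $s$ near $s_0$.*

*(c) If $\mathsf{MCP}(0,N)$ holds and $k(s)=O(|s-s_0|^\beta)$ a.e. near some $s_0$, with $\beta\ge0$, then $N\ge2\beta+5$.*

*Proof.* (a) By (1), the differential of $\frac12\|\cdot\|^2$ at $p'(s)$ is $u\mapsto p(s)\times u$. The hypotheses say that this differential is a bi-Lipschitz function of the point. So $\|p'(b)-p'(a)\|$ is comparable to $\|p(b)-p(a)\|$. By (2), $\kappa$ has a density bounded above and below by positive constants, and (RH) follows.

(b) On at least a quarter of any interval $I$ we have $|s-s_0|\ge\frac12\sup_{r\in I}|r-s_0|$. So (RH) holds for intervals near each $s_0$. Finitely many of these neighbourhoods cover a period, and every sufficiently short interval lies in one of them, modulo $T$.

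(c) By (9) and (14), for small $h>0$,
$$4(h/T)^{N-1}\le J(s_0,s_0+h)\le h^2\kappa([s_0,s_0+h])^2=O(h^{2\beta+4}).$$
Let $h\to0$. ∎

Part (a) is [2, Theorem 1.2]. Part (b) is [2, Theorem 1.3], without its uniformity hypothesis. Parts (b) and (c) together give [2, Theorem 1.4].
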